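# On the Asymptotic Normality of Subbagging for Adaptive Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article proves that subbagged regression trees are asymptotically normal without honesty, balance or any other restriction on which splits are selected. From $N$ observations with continuous covariates, $m_N$ subsamples of size $k_N$ are drawn, and a deep tree with axis-parallel midpoint cuts is grown on each. The splitting rule may use the responses in any way, so Breiman's subsampled random forest is included. We show that, outside a set of test points of vanishing probability, the first Hoeffding projection of every such tree carries at least an inverse polylogarithmic share of its variance. It follows that the subbagging estimator is asymptotically normal about its mean at these points whenever $(k_N/N+1/m_N)(\log ek_N)^\beta\to0$, for a constant $\beta$. The regression function need not be smooth. The infinitesimal jackknife gives asymptotically exact confidence intervals for the expected prediction. Two constructions with chi-square limits show that neither the exceptional set nor the logarithmic factor can be removed.

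## 1 Introduction

Subbagging fits a procedure to many small subsamples and averages the results. Each fit needs little memory, the fits can run in parallel, and averaging reduces variance (Bühlmann and Yu, 2002). A prominent example is the random forest of Breiman (2001) grown on subsamples. To attach a confidence interval to such an estimator, one needs its limiting distribution.

A subbagging estimator is an incomplete $U$-statistic whose order $k=k_N$ grows with $N$. Let $\zeta_{k,k}$ be the variance of one subsample estimator, and let $\zeta_{1,k}$ be the variance of its conditional mean given one observation. Peng, Coleman and Mentch (2022) and Zou, Li, Liang and Wang (2021) prove central limit theorems whose key hypothesis is

$$\frac kN\cdot\frac{\zeta_{k,k}}{k\,\zeta_{1,k}}\longrightarrow0. \tag{1.1}$$

Zou et al. apply this theory to smooth estimating equations. There the subsample estimator is nearly linear, and (1.1) for its linear part reduces to $k/N\to0$. They leave more complex estimation problems to future work.

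For random forests, which motivated this theory, (1.1) has been verified only for modified algorithms. Mentch and Hooker (2016) take $k=o(\sqrt N)$ and assume that $\zeta_{1,k}$ stays away from zero. As Peng et al. (2022) point out, that assumption fails when $\zeta_{k,k}$ is bounded, because $k\zeta_{1,k}\le\zeta_{k,k}$. Wager and Athey (2018) bound the second ratio in (1.1) by a power of $\log k$ for *honest* trees, in which a response used for prediction is never used for splitting. Peng et al. obtain a similar bound for splits that ignore the responses. Shi et al. (2024) also treat non-adaptive forests. They remark that honesty-type conditions appear necessary for Gaussian limits, and ask for limit theorems in the adaptive case.

The obstacle is cancellation. In a CART tree, an observation affects the prediction directly, through its leaf, and indirectly, by moving the splits. The second effect has no definite sign and may offset the first. We overcome this without analysing the splitting criterion. A fully grown tree reproduces its training responses, and it is a step function with $O(k)$ vertices. We show that its value at a training point can be recovered linearly from its values on *any* prescribed set of positive measure containing that point, for most points of the set. Hence $\zeta_{1,k}$ cannot be very small throughout such a set.

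This argument yields three findings. First, when $k\le N/\operatorname{polylog}N$, condition (1.1) and asymptotic normality hold at all but a vanishing fraction of test points, for every splitting rule. To our knowledge, this is the first such theorem for fully grown CART forests with several continuous covariates in which the variance condition is proved. Second, the form of this statement cannot be improved for general rules. Normality can fail at a prescribed point, and it can fail almost everywhere although $k=o(N)$. Third, the infinitesimal jackknife of Efron (2014) and Wager, Hastie and Efron (2014) is ratio consistent without honesty.

As in Mentch and Hooker (2016), the limits are centred at the expected prediction. We make no claim about the bias of adaptive trees, which is a separate problem. Chetverikov, Shaikh and Wilhelm (2026) show that deep bootstrap forests with one covariate are inconsistent and can be asymptotically biased.

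The proofs use the potential nearest neighbours of Lin and Jeon (2006), the telescoping sum behind the sparse grids of Smolyak (1963), and a counting argument in the style of sample compression (Littlestone and Warmuth, 1986). The new ingredients are a sparse-grid formula supported on an arbitrary set, and a bound that keeps training points away from the vertices of all trees at once.

Section 2 defines the estimator and gives its asymptotic theory. Section 3 presents the non-normal limits, Section 4 treats variance estimation, and Section 5 concludes. The Appendix contains the conditions and all proofs.

## 2 Subbagging Estimation

### 2.1 Tree and subbagging estimators

Let $Z_1,\dots,Z_N$ be independent copies of $Z$. Here $Z$ consists of a covariate $X\in[0,1)^p$ with law $P_X$, a real response $Y$, and possibly other variables. The dimension $p$ is fixed. We write $k=k_N$, $m=m_N$ and $L=\log(ek)$.

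A *midpoint tree with leaf size* $\ell$ is a recursive binary partition of $[0,1)^p$ into products of intervals $[\cdot,\cdot)$, built from $k$ observations. Each cell is cut in one coordinate, halfway between two consecutive values of that coordinate among the observations in the cell. Each leaf holds between $1$ and $\ell$ observations. The prediction $T(x)$ is the mean response in the leaf containing $x$.

A *splitting rule* is any measurable way of choosing such a tree from the $k$ observations and an independent seed $\omega$, symmetrically in the observations. Shuffling the observations makes any algorithm symmetric.

**Example 1.** Breiman's rule draws a random set of coordinates at each node and selects the cut that most reduces the residual sum of squares. Fully grown trees have $\ell=1$. Stopping at nodes with constant response gives the same predictions, so classification trees with pure leaves are covered by letting $Y$ be a class indicator. Stopping at nodes with at most five observations gives $\ell=5$.

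Draw $s_1,\dots,s_m$ independently and uniformly from the subsets of $\{1,\dots,N\}$ of size $k$. Let $T_b$ be the tree grown on $s_b$ with its own seed. The subbagging estimator is

$$\hat\theta_{k,m}(x)=\frac1m\sum_{b=1}^mT_b(x).$$

For a tree $T$ grown on $Z_1,\dots,Z_k$, define

$$\theta_k(x)=\mathrm E\,T(x),\qquad \zeta_{1,k}(x)=\mathrm{Var}\big[\mathrm E\{T(x)\mid Z_1\}\big],\qquad \zeta_{k,k}(x)=\mathrm{Var}\,T(x),$$

$$\sigma_N^2(x)=\frac{k^2}{N}\zeta_{1,k}(x)+\frac1m\zeta_{k,k}(x).$$

### 2.2 Asymptotic theory for the subbagging estimator

Conditions (C1)–(C3) in Appendix A.1 require a covariate density bounded above and below, and a nondegenerate response with four moments. When $\ell\ge2$, they also require response tails such as those of Gaussian noise. Throughout, $C$, $C_0$ and $\beta$ depend only on $p$, $\ell$ and the bounds in these conditions. In particular, they do not depend on the splitting rule. The value of $C$ may change between occurrences.

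**Theorem 1.** *Under Conditions (C1)–(C3), there is a constant $C_0$ such that, for every $k\ge1$, every splitting rule and every $0<t<1$,*

$$P_X\{x:\ k\,\zeta_{1,k}(x)\le t\}\le C_0L^{C_0}t^{\gamma},\qquad\gamma=3^{-p-2}.$$

Lemma 2 below gives $\zeta_{k,k}(x)\le CL^p$. Thus, at most test points, the second ratio in (1.1) is polylogarithmic, as it is for honest trees. This leads to the central limit theorem, in which $\Phi$ is the standard normal distribution function.

**Theorem 2.** *Under Conditions (C1)–(C3), there is a constant $\beta$ with the following property. Put $\epsilon_N=(k/N+1/m)L^\beta$. For every splitting rule and all $1\le k\le N$ and $m\ge1$, there is a nonrandom set $\mathcal X_N$ such that $P_X(\mathcal X_N)\ge1-C\epsilon_N^{\gamma/6}$ and*

$$\sup_{x\in\mathcal X_N}\ \sup_{u\in\mathbb R}\left|\mathrm P\left\{\frac{\hat\theta_{k,m}(x)-\theta_k(x)}{\sigma_N(x)}\le u\right\}-\Phi(u)\right|\le C\epsilon_N^{1/16}.$$

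When $\epsilon_N\to0$, the standardized prediction at an independent test point drawn from $P_X$ therefore converges to $\mathcal N(0,1)$. The set $\mathcal X_N$ varies with $N$, but a statement for fixed points is also available.

**Corollary 1.** *Assume (C1)–(C3) and fix one splitting rule for each $k$. Suppose that $k_N\to\infty$ through powers of two, and that $k_N\le N^{1-\delta}$ and $m_N\ge N^\delta$ for some $\delta>0$. Then, for Lebesgue almost every $x$,*

$$\{\hat\theta_{k,m}(x)-\theta_k(x)\}/\sigma_N(x)\stackrel d\longrightarrow\mathcal N(0,1).$$

### 2.3 Hyperparameter selection for $k_N$ and $m_N$

The variance can be written as

$$\sigma_N^2(x)=\Big\{1+\frac1{\alpha_N(x)}\Big\}\frac{k^2\zeta_{1,k}(x)}N,\qquad \alpha_N(x)=\frac{km}{N}\cdot\frac{k\zeta_{1,k}(x)}{\zeta_{k,k}(x)}.$$

This is the analogue for trees of the inflation factor $1+1/\alpha$ of Zou et al. (2021). By Theorem 1, $\alpha_N(x)$ equals their ratio $km/N$ up to logarithms at most points.

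Suppose that the memory constraint allows $k=\lfloor N^{\delta_k}\rfloor$ with $0<\delta_k<1$, and take $m=\lceil N^{\delta_m}\rceil$. Outside a set of vanishing probability, any $\delta_m>0$ gives asymptotic normality, and $\delta_m>1-\delta_k$ makes the inflation negligible. Section 4 shows that $\delta_m>1/2$ suffices for asymptotically exact intervals.

### 2.4 Sampling with replacement

Some implementations draw each subsample with replacement and use the multiplicities as weights when splitting.

**Corollary 2.** *Assume (C1) and (C2). Suppose that each tree is grown on $k\le N$ draws with replacement, until each leaf holds one distinct observation. Then Theorem 2 holds for some nonrandom $\sigma_N(x)$, with $\theta_k(x)$ the mean of the estimator.*

## 3 Subbagging Estimation with Non-normal Limits

For smooth estimating equations, $k=o(N)$ is a sufficient upper bound on the subsample size. For honest trees, no exceptional set is needed. Neither feature extends to general adaptive trees.

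**Theorem 3.** *Let $X$ be uniform, let $k/N\to0$ and $mk^2/N^2\to\infty$, and put $W=e^{-1/2}(1-G^2)/4$ with $G\sim\mathcal N(0,1)$. In each case below there are a bounded response and a splitting rule with $\ell=1$ that satisfy (C1)–(C3) and have the stated limit.*

*(i) If $p\ge2$, $x\in(0,1)^p$ is prescribed and $k/N^{4/5}\to\infty$, then*

$$(N/k)\{\hat\theta_{k,m}(x)-\theta_k(x)\}\stackrel d\longrightarrow W.$$

*(ii) If $p\ge3$ and $k=\lfloor N/\log^{\beta'}N\rfloor$ with $0<\beta'<p-2$, then, for every $x$,*

$$(N/k)\{\hat\theta_{k,m}(x)-\theta_k(x)\}\stackrel d\longrightarrow (x_1-1/2)W.$$

By convergence of types, no other normalization gives a normal limit when the displayed limit is nondegenerate. Part (i) shows that the exceptional set in Theorem 2 is necessary. Part (ii) shows that $\beta$ must be at least $p-2$.

## 4 Variance Estimation

Suppress $x$, and define

$$\widehat\Omega=\frac1m\sum_{b=1}^m(T_b-\hat\theta_{k,m})^2,$$

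$$\widehat V=\frac1{m(m-1)}\sum_{b\ne b'}\Big(|s_b\cap s_{b'}|-\frac{k^2}N\Big)(T_b-\hat\theta_{k,m})(T_{b'}-\hat\theta_{k,m}).$$

The first statistic is the subbagging variance estimator of Zou et al. (2021). The second is the infinitesimal jackknife with its diagonal Monte Carlo terms removed. Both use only the trees already grown. Put $\hat\sigma_N^2=\max(\widehat V,0)+\widehat\Omega/m$.

**Theorem 4.** *Assume (C1)–(C3) and $\epsilon_N\to0$. Each statement below holds uniformly over $x$ in nonrandom sets whose $P_X$-probability tends to one.*

*(i) We have $\widehat\Omega/\zeta_{k,k}\to1$ in probability. The normal interval for $\theta_k(x)$ with variance $(k/N+1/m)\widehat\Omega$ has asymptotic coverage at least nominal.*

*(ii) If also $L^\beta\sqrt N/m\to0$, then $\hat\sigma_N^2/\sigma_N^2\to1$ in probability, and*

$$\{\hat\theta_{k,m}(x)-\theta_k(x)\}/\hat\sigma_N(x)\stackrel d\longrightarrow\mathcal N(0,1).$$

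Jackknife-type estimators are known to be consistent for honest trees (Wager and Athey, 2018), and when the first projection is assumed to dominate (Peng, Mentch and Stefanski, 2021; Juergens, 2025). Theorem 1 supplies that dominance for adaptive trees.

## 5 Conclusion

Honesty is not needed for the sampling error of a subbagged forest to be Gaussian. Small leaves and axis-parallel midpoint cuts suffice at most test points, for subsample sizes up to $N/\operatorname{polylog}N$. The usual standard errors are then valid for the expected prediction.

Two questions remain. First, our rates are slow, and the exponent $\beta$ from the proof grows exponentially with $p$, whereas Theorem 3 forces only linear growth. Second, the CART rule in particular may give normality at every interior point, or for $k$ proportional to $N$. Theorem 3 shows that a proof at every point, or for all $k=o(N)$, would have to use the splitting criterion itself.

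## Appendix

For $a,c\in[0,1)^p$, write $v(a,c)=\prod_j|a_j-c_j|$, and let $a\ge c$ mean coordinatewise inequality. We use $|\cdot|$ for both Lebesgue measure and cardinality, and $X_{ij}$ for coordinate $j$ of $X_i$. Integrating one coordinate at a time gives

$$|\{a:v(a,c)\le u\}|\le Cu\log^{p-1}(e/u),\qquad0<u\le1. \tag{A.1}$$

### A.1 Technical Conditions

**(C1)** $X$ has a density on $[0,1)^p$ that is bounded away from zero and infinity.

**(C2)** $\sup_a\mathrm E(Y^4\mid X=a)<\infty$ and $\inf_a\mathrm{Var}(Y\mid X=a)>0$.

**(C3)** The trees are midpoint trees with a fixed leaf size $\ell$. If $\ell\ge2$, there are $\kappa>0$ and $K\ge1$ such that, for all $a$ and all $y\ge0$,

$$\mathrm P(Y>y\mid X=a)\ge K^{-1}e^{-Ky^\kappa},\qquad \mathrm P(|Y|>y\mid X=a)\le Ke^{-y^\kappa/K}.$$

The tail condition holds, for example, when $Y$ is a bounded measurable function of $X$ plus independent Gaussian or Laplace noise.

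### A.2 Technical Lemmas

The first lemma is a variant of the $U$-statistic results cited above. We prove it because we need explicit dependence on the kernel.

**Lemma 1.** *Let $h(Z_1,\dots,Z_k;\omega)$ be symmetric with mean zero, and put $g(z)=\mathrm E(h\mid Z_1=z)$. Suppose that $k\mathrm Eg^2=1$ and $\mathrm Eh^4=r^2<\infty$. Let $U_m$, $\widehat\Omega$ and $\widehat V$ be the subbagging statistics formed from $h$. Put $\rho=k/N$, $\eta=\rho+1/m$, $\zeta=\mathrm Eh^2$ and $\sigma^2=\rho+\zeta/m$.*

*(i) $\sup_u|\mathrm P(U_m/\sigma\le u)-\Phi(u)|\le C(r^3\eta)^{1/8}$.*

*(ii) If $r^2\eta\to0$, then $\widehat\Omega/\zeta\to1$ in probability.*

*(iii) If also $r\sqrt N/m\to0$, then $\widehat V-\rho=o_{\mathrm P}(\sigma^2)$.*

**Proof.** Let $\mathrm E^*$ denote expectation given the data, and let $U=\mathrm E^*U_m$. Let $h^{(j)}$ be the degenerate kernels in the Hoeffding (1948) decomposition of $\mathrm E_\omega h$, and put $w_j=\binom kj\mathrm E(h^{(j)})^2$. Then $w_1=1$ and $\sum_jw_j\le\zeta\le r$. Moreover, $U$ is a sum of uncorrelated terms $H_j$ satisfying

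$$H_1=\rho\sum_{i=1}^Ng(Z_i),\qquad \mathrm EH_j^2=\binom kj\binom Nj^{-1}w_j\le\rho^jw_j. \tag{A.2}$$

For any kernel, it follows that the variances of the complete and incomplete statistics are at most $\rho$ and $\eta$ times the variance of the kernel. Applying this to $h$ and $h^2$ gives

$$\mathrm E|\mathrm{Var}^*h-\zeta|\le r(\rho^{1/2}+\rho),\qquad \mathrm E|\widehat\Omega-\zeta|\le r(\eta^{1/2}+\eta).$$

Since $\zeta\ge1$, this proves (ii).

The linear map $h\mapsto\{\mathrm E(h\mid Z_i)-\mathrm Eh\}_{i\le k}$ has norm at most $1$ from $L^2$ to $\ell^2(L^2)$, and at most $2$ from $L^\infty$ to $\ell^\infty(L^\infty)$. The Riesz–Thorin theorem gives

$$k\mathrm E|g|^3\le2r^{3/2},\qquad k\mathrm Eg^4\le4r^2. \tag{A.3}$$

For (i), take a test function whose first three derivatives are bounded by one. We change $U_m/\sigma$ into a standard normal variable in three steps, and bound the change in the expectation of the test function.

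1. Given the data, replace the $m$ independent summands of $(U_m-U)/\sigma$ one at a time by $\mathcal N\{0,\zeta/(m\sigma)^2\}$ variables. Since $m\sigma^2\ge1$, Taylor's formula bounds the change by $C(r\rho^{1/2}+r^{3/2}m^{-1/2})$.
2. Replace $U$ by $H_1$. By (A.2) and $\sigma^2\ge\rho$, the change is at most $(r\rho)^{1/2}$.
3. Replace the summands of $H_1/\sigma$ by normal variables with the same variances. By (A.3), the change is at most $CN\rho^{3/2}\mathrm E|g|^3\le Cr^{3/2}\rho^{1/2}$.

The total is at most $C(r^3\eta)^{1/2}$. Smoothing the indicator of a half-line over a width $\min\{1,(r^3\eta)^{1/8}\}$ proves (i).

For (iii), let $e$ be the vector with entries $I\{i\in s\}-\rho$ for a random subsample $s$. Primes denote an independent subsample and seed. Then

$$\langle e,e'\rangle=|s\cap s'|-\frac{k^2}N,\qquad \mathrm E^*ee^\top=\rho\frac{N-k}{N-1}\Big(I_N-\frac{\mathbf 1\mathbf 1^\top}{N}\Big).$$

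Put $D=\mathrm E^*(eh)=D_1+D_2$, where $D_1$ comes from the linear part of $h$. With $\bar g=N^{-1}\sum_ig(Z_i)$, we have

$$\|D_1\|^2=\{1+o(1)\}\rho^2\Big\{\sum_ig(Z_i)^2-N\bar g^2\Big\}=\rho\{1+o_{\mathrm P}(1)\}.$$

Indeed, $\rho^2\sum_ig(Z_i)^2$ has mean $\rho$ and variance at most $4r^2\rho^3$, while $\mathrm E(\rho^2N\bar g^2)=\rho^2/k$.

Next let $O=|s\cap s'|$ and $c_j=\mathrm E\binom Oj=\binom kj^2/\binom Nj$. We have

$$O\binom Oj=(j+1)\binom O{j+1}+j\binom Oj,\qquad (j+1)c_{j+1}=c_j\frac{(k-j)^2}{N-j}\le c_j\frac{k^2}N.$$

Hence, for $\rho\le1/2$,

$$\mathrm E\|D_2\|^2=\sum_{j\ge2}\mathrm E(h^{(j)})^2\,\mathrm E\Big\{\Big(O-\frac{k^2}N\Big)\binom Oj\Big\}\le\sum_{j\ge2}j\rho^jw_j\le2r\rho^2.$$

Thus $\|D\|^2=\rho\{1+o_{\mathrm P}(1)\}$.

For $f,\tilde f\in\{h,1\}$, define $Q(f,\tilde f)=\{m(m-1)\}^{-1}\sum_{b\ne b'}\langle e_b,e_{b'}\rangle f_b\tilde f_{b'}$. Then

$$\widehat V=Q(h,h)-2U_mQ(h,1)+U_m^2Q(1,1).$$

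Given the data, these three statistics are $U$-statistics of order two with means $\|D\|^2$, $0$ and $0$. Their conditional variances are at most

$$\frac Cm\mathrm E^*\{(1+h^2)\langle e,D\rangle^2\}+\frac C{m^2}\mathrm E^*\{\langle e,e'\rangle^2(1+h^2)(1+h'^2)\}. \tag{A.4}$$

By Hoeffding (1963, Theorem 4), the expectation of a convex function of a sample sum is no larger without replacement than with replacement. Since $\sum_iD_i=0$ for the entries of $D$, this gives $\mathrm E^*\langle e,D\rangle^4\le4\rho\|D\|^4$. By Cauchy–Schwarz, the first term of (A.4) is $O_{\mathrm P}(r\rho^{3/2}/m)$. Since $\mathrm E\langle e,e'\rangle^2\le N\rho^2$, the second has mean $O(r^2N\rho^2/m^2)$. Both are $o_{\mathrm P}(\sigma^4)$, because $\sigma^4\ge\max(\rho/m,\rho^2)$. Finally $U_m=o_{\mathrm P}(1)$, which proves (iii). ∎

The next lemma shows that a tree responds to an observation at that observation's own location. Let $\psi(Z_1)=\mathrm E\{T(X_1)\mid Z_1\}$.

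**Lemma 2.** *Under (C1)–(C3), for all $a,x\in[0,1)^p$ and $c\in\mathbb R$,*

$$\mathrm E\{T(x)^4\mid X_1=a\}\le CL^p,\qquad \mathrm E\{|\psi(Z_1)-c|\mid X_1=a\}\ge C^{-1}L^{-C}.$$

**Proof.** Let $\mathcal J(x)$ be the set of $i\in\{2,\dots,k\}$ for which the box spanned by $x$ and $X_i$ contains fewer than $\ell$ other points among $X_2,\dots,X_k$. Every index in the leaf of $x$ belongs to $\{1\}\cup\mathcal J(x)$. We have $\mathrm P\{\mathrm{Bin}(n,q)<\ell\}\le2^\ell e^{-nq/2}$. Together with (C1) and (A.1), this gives

$$\mathrm E|\mathcal J(x)|\le Ck\int e^{-kv(u,x)/C}du\le CL^p.$$

The set $\mathcal J(x)$ depends only on $X_2,\dots,X_k$. The first assertion therefore follows from $T(x)^4\le Y_1^4+\sum_{i\in\mathcal J(x)}Y_i^4$.

For the second, let $Z$ and $Z'$ be independent draws given $X=a$. It suffices to bound $\mathrm E|\psi(Z)-\psi(Z')|$ from below. If $\ell=1$, then $\psi(Z)=Y$. Hölder's inequality and (C2) give

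$$\mathrm E|Y-Y'|\ge(\mathrm E|Y-Y'|^2)^{3/2}(\mathrm E|Y-Y'|^4)^{-1/2}\ge C^{-1}.$$

If $\ell\ge2$, then, with an empty maximum equal to zero,

$$B:=\mathrm E\max_{i\in\mathcal J(a)}|Y_i|\le\int_0^\infty\min\{1,CL^pe^{-y^\kappa/K}\}dy\le C\{\log(eL)\}^{1/\kappa}.$$

The leaf of $a$ contains observation $1$ and at most $\ell-1$ others. So $\psi(Z)\ge Y/\ell-B$ when $Y\ge0$, and always $\psi(Z')\le|Y'|+B$. Choose a constant $y_0$ with $\mathrm P(|Y'|\le y_0)\ge1/2$. Then $\psi(Z)-\psi(Z')\ge1$ on the event

$$\{Y>\ell(2B+y_0+1),\ |Y'|\le y_0\}.$$

By (C3), this event has probability at least $C^{-1}L^{-C}$. ∎

Let $\mathcal V$ be the set of vertices of leaves that lie in $[0,1)^p$. Expanding the indicator of each leaf shows that

$$T(x)=\sum_{c\in\mathcal V}t_c\,I\{x\ge c\} \tag{A.5}$$

for some coefficients $t_c$. An adaptive rule might try to place vertices close to the observations. The next lemma shows that it can succeed for only a few of them.

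**Lemma 3.** *Under (C1), for every splitting rule with leaf size $\ell$ and every $M\ge1$,*

$$\mathrm P\Big\{\min_{c\in\mathcal V}v(X_1,c)\le\frac1{kM}\Big\}\le CM^{-1/(2p)}\log^p(ekM).$$

**Proof.** Call an index $i$ *bad* if $v(X_i,c)\le1/(kM)$ for some $c\in\mathcal V$. Each coordinate of $c$ is zero or a midpoint of two data coordinates. Whenever $c_j=(X_{ij}+X_{i'j})/2$ involves $i$ itself, replace it by $X_{i'j}$. This doubles one factor of $v$. We obtain a point $c'$ such that

$$v(X_i,c')\le2^p/(kM), \tag{A.6}$$

and $c'$ is built from at most $2p$ observations other than $i$. Call these the *witnesses* of $i$.

For $i=1$ there are at most $k^{2p}$ possible points $c'$, all determined by $X_2,\dots,X_k$. A union bound and (A.1) therefore prove the lemma when $M>k^{2p}$. From now on assume $M\le k^{2p}$, and put $b=\lfloor M^{1/(2p)}\rfloor\le k$.

*Step 1: a short description of the tree.* Repeatedly remove from the tree a minimal subtree having at least $b$ remaining nodes. Together with the final remainder, this partitions the nodes into at most $3k/b$ connected pieces, each with fewer than $2b$ nodes. Each piece has a top cell and at most $2b$ child pieces.

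For each top cell, record the at most $4p$ indices that define its faces. Also record the $2p$ indices that attain the smallest and largest value of each coordinate in the cell. Call the resulting list the *skeleton*, and call its indices *marked*. There are at most $18pk/b$ marked indices and at most $\exp(CkL/b)$ possible skeletons.

The skeleton and the marked covariates determine the top cells and their nesting. They therefore determine the *region* of each piece, namely its top cell minus the top cells of its child pieces. This region is the union of the leaves in the piece.

*Step 2: candidate vertices.* Let $J$ be an index set containing the marked indices. For a piece $\mathcal P$, let $J_{\mathcal P}$ consist of the indices of $J$ in the region of $\mathcal P$, together with the marked indices of $\mathcal P$ and of its child pieces. Then $|J_{\mathcal P}|\le Cb$.

A *candidate* is a point such that, for some piece $\mathcal P$, each coordinate is zero or of the form $(X_{i'j}+X_{i''j})/2$ with $i',i''\in J_{\mathcal P}$. We allow $i'=i''$. There are at most $Ckb^{2p-1}$ candidates, and they are determined by the skeleton and $(X_i)_{i\in J}$.

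Each face of a leaf in $\mathcal P$ comes from the top cell of $\mathcal P$ or from a cut at a node of $\mathcal P$. An observation defining such a cut is extreme in one child of that node. It therefore lies in the region of $\mathcal P$, or else it is extreme in the top cell of a child piece. Consequently, the point $c'$ in (A.6) is a candidate whenever $J$ also contains the witnesses of $i$.

*Step 3: counting.* Suppose that there are at least $2^{2p+1}q$ bad unmarked indices, where $q$ is a positive integer. Keep each of them independently with probability $1/2$, and then discard those with a kept witness. On average at least $q$ survive. Hence there is a set $S$ of $q$ bad indices whose complement $J$ contains all marked indices and all witnesses of members of $S$.

Now fix a set $S$ of size $q$ and a list of indices from its complement $J$, and condition on $(X_i)_{i\in J}$. Form the candidates from this list as in Step 2. Discard the list if they are undefined or number more than the bound there. The points $X_i$, $i\in S$, remain independent. By (A.1), each satisfies (A.6) for some candidate with probability at most

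$$\mu=Cb^{2p-1}M^{-1}\log^{p-1}(ekM).$$

A union bound over $S$ and the list gives

$$\mathrm P(\text{at least }2^{2p+1}q\text{ bad unmarked indices})\le e^{CkL/b}\,(ek\mu/q)^q.$$

For $q=\lceil e^2k\mu+C'kL/b\rceil$ with $C'$ large, this is at most $1/k$. The expected fraction of bad indices is therefore at most $C(\mu+L/b)$. By symmetry, this fraction equals the probability that index $1$ is bad. Substituting the value of $b$ completes the proof. ∎

The last lemma is deterministic. When $A$ is the whole cube, $\Lambda_a$ is the classical sparse-grid Haar projection evaluated at $a$. We need a version that uses only the points of an arbitrary set $A$.

**Lemma 4.** *Let $A\subset[0,1)^p$ be a Borel set and let $n\ge0$ be an integer. For $a\in A$, there is a signed sum $\Lambda_a=\sum_{\nu=1}^R\pm\lambda_{\nu,a}$ of $R\le\{2(n+p+1)\}^p$ probability measures on $A$, measurable in $a$, with the following properties.*

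*(i) If $c\in[0,1)^p$ and $v(a,c)>2^{-n}$, then $\int I\{x\ge c\}\Lambda_a(dx)=I\{a\ge c\}$.*

*(ii) For every $\nu$, every $0<\delta<1$ and every bounded measurable $F\ge0$,*

$$\int_A\int F(a,x)\lambda_{\nu,a}(dx)\,da\le2p\delta\sup F+2^{n+p}\delta^{-3^p}\int_A\int_AF(a,x)\,dx\,da.$$

**Proof.** Let $I_l(u)$ be the half-open dyadic interval of length $2^{-l}$ containing $u$, and set $I_{-1}(u)=[0,1)$. Fix a vector $\mathbf l=(l_1,\dots,l_p)$ of nonnegative integers with $\sum_jl_j\le n+p$. We draw pairs $(u_j,u_j')$ for $j=1,\dots,p$ in turn. Given the earlier pairs, let

$$B_j=\{u:\ (w_1,\dots,w_{j-1},u,a_{j+1},\dots,a_p)\in A\text{ for all choices }w_i\in\{u_i,u_i'\}\}.$$

Draw $u_j$ and $u_j'$ independently and uniformly from $B_j\cap I_{l_j}(a_j)$ and $B_j\cap I_{l_j-1}(a_j)$, respectively. If either set is null, use $a_j$ for that draw. By induction, $a_j\in B_j$ for every $j$, and every point of $\prod_j\{u_j,u_j'\}$ lies in $A$.

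Write $[u]$ for the point mass at $u$, and $\mathrm E_{\mathbf l}$ for expectation over these draws. Define

$$\Delta_j=[u_j]-I\{l_j\ge1\}[u_j'],\qquad \Lambda_a=\sum_{\sum_jl_j\le n+p}\mathrm E_{\mathbf l}\big(\Delta_1\otimes\dots\otimes\Delta_p\big).$$

Expanding the products gives a signed sum of at most $\{2(n+p+1)\}^p$ probability measures on $A$.

(i) Let $f_j(u)=I\{u\ge c_j\}$, and let $n_j\ge1$ be the smallest $l$ with $c_j\notin I_l(a_j)$. Then $|a_j-c_j|<2^{1-n_j}$, so $\sum_jn_j\le n+p$. The function $f_j$ is constant on $I_{n_j}(a_j)$, so $\int f_j\,d\Delta_j=0$ when $l_j>n_j$. Therefore

$$\int I\{x\ge c\}\Lambda_a(dx)=\sum_{l_1=0}^{n_1}\cdots\sum_{l_p=0}^{n_p}\mathrm E_{\mathbf l}\prod_{j=1}^p\int f_j\,d\Delta_j.$$

The law of the first $p-1$ pairs does not depend on $l_p$. Given those pairs, the sum over $l_p$ telescopes to the mean of $f_p$ under a law on $I_{n_p}(a_p)$. That mean is $f_p(a_p)$. Repeating this for $l_{p-1},\dots,l_1$ gives $\prod_jf_j(a_j)$, as required.

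(ii) Fix $\mathbf l$. Let $\mathbb Q$ be the joint measure of $a$ and all the pairs, when $a$ has Lebesgue measure restricted to $A$. Let $\Pi$ be the probability law under which $a$ is uniform on the cube and, given $a$, the $u_j$ and $u_j'$ are independent and uniform on the whole intervals $I_{l_j}(a_j)$ and $I_{l_j-1}(a_j)$.

Let $d_j$ and $d_j'$ be the proportions of these two intervals occupied by $B_j$. Define

$$\tau_j=\delta^{3^{j-1}},\qquad K_j=\prod_{i\le j}\tau_i^{-2}=\delta^{1-3^j},\qquad \mathcal E_j=\{\min(d_i,d_i')\ge\tau_i\text{ for all }i\le j\}.$$

Here $K_0=1$ and $\mathcal E_0$ is the whole space. On $\mathcal E_j$, the $\mathbb Q$-marginal of $a$ and the first $j$ pairs has density at most $K_j$ with respect to the corresponding $\Pi$-marginal.

Under $\Pi$, the set $B_j$ is independent of $a_j$. For any fixed set $B$ and level $l$, summing over the dyadic intervals gives

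$$|\{u\in B:\ |B\cap I_l(u)|<\tau|I_l(u)|\}|\le\tau.$$

Under $\mathbb Q$ we always have $a_j\in B_j$. Hence

$$\mathbb Q(\mathcal E_{j-1}\setminus\mathcal E_j)\le K_{j-1}\,\Pi\{a_j\in B_j,\ \min(d_j,d_j')<\tau_j\}\le2K_{j-1}\tau_j=2\delta.$$

So the complement of $\mathcal E_p$ contributes at most $2p\delta\sup F$.

Each $\lambda_{\nu,a}$ is the law of one vertex $x$ of $\prod_j\{u_j,u_j'\}$. On $\mathcal E_p$ we have $\mathbb Q\le\delta^{-3^p}\Pi$, and $\mathbb Q$ is carried by $\{a\in A,\ x\in A\}$. Under $\Pi$, given $a$, the vertex $x$ is uniform on a box of volume at least $2^{-n-p}$. These facts give the second term of the bound. ∎

### A.3 Proofs of Theorems

**Proof of Theorem 1.** Put

$$A=\{x:k\zeta_{1,k}(x)\le t\},\qquad g_x(z)=\mathrm E\{T(x)\mid Z_1=z\}-\theta_k(x).$$

Let $M\ge1$ and $0<\delta<1$, to be chosen below. Apply Lemma 4 with $n=\lceil\log_2(kM)\rceil$, so that $2^n\le2kM$ and $R\le C\log^p(ekM)$. On the event $\{X_1\in A\}$, define

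$$\Gamma=T(X_1)-\int T(x)\Lambda_{X_1}(dx).$$

The measure $\Lambda_{X_1}$ depends on the data only through $X_1$. Taking expectations given $Z_1$ therefore yields

$$\psi(Z_1)-\int\theta_k(x)\Lambda_{X_1}(dx)=\int g_x(Z_1)\Lambda_{X_1}(dx)+\mathrm E(\Gamma\mid Z_1).$$

The integral on the left is a function of $X_1$. Take absolute values, integrate over $\{X_1\in A\}$, and apply the second part of Lemma 2. This gives

$$\frac{P_X(A)}{CL^{C}}\le\sum_{\nu=1}^R\mathrm E\Big[I_A(X_1)\int|g_x(Z_1)|\lambda_{\nu,X_1}(dx)\Big]+\mathrm E\{I_A(X_1)|\Gamma|\}. \tag{A.7}$$

By (A.5) and Lemma 4(i), $\Gamma=0$ outside the event in Lemma 3. By Lemma 2 and Minkowski's inequality, $I_A(X_1)\Gamma$ has $L^2$ norm at most $CRL^p$. Cauchy–Schwarz then gives

$$\mathrm E\{I_A(X_1)|\Gamma|\}\le CRL^pM^{-1/(4p)}\log^{p/2}(ekM).$$

For the other terms in (A.7), let $F(a,x)=\mathrm E\{g_x(Z_1)^2\mid X_1=a\}$. Lemma 2 gives $F\le CL^p$. For $x\in A$, Condition (C1) gives

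$$\int F(a,x)\,da\le C\zeta_{1,k}(x)\le Ct/k.$$

By Cauchy–Schwarz and Lemma 4(ii), each summand in (A.7) is therefore at most $C(L^p\delta+\delta^{-3^p}Mt)^{1/2}$. Altogether,

$$P_X(A)\le C\log^C(ekM)\,\big\{M^{-1/(4p)}+\delta^{1/2}+(\delta^{-3^p}Mt)^{1/2}\big\}.$$

Choose $\delta=t^{1/(3^p+2p+1)}$ and $M=\delta^{-2p}$. Each term in braces then equals $\delta^{1/2}$. Absorbing the powers of $\log(1/\delta)$ gives $P_X(A)\le CL^C\delta^{1/3}$. Since $3(3^p+2p+1)\le3^{p+2}$, the theorem follows. ∎

**Proof of Theorem 2.** Enlarge $C_0$ so that $C_0\ge p$, and put $\beta=6C_0/\gamma$. We may assume $\epsilon_N<1$. Let $t=(k/N+1/m)^{1/6}$ and $\mathcal X_N=\{x:k\zeta_{1,k}(x)>t\}$. Theorem 1 gives the bound on $P_X(\mathcal X_N)$.

For $x\in\mathcal X_N$, apply Lemma 1 to

$$h=\{T(x)-\theta_k(x)\}/\{k\zeta_{1,k}(x)\}^{1/2}.$$

Lemma 2 gives

$$r\le CL^p/t. \tag{A.8}$$

Hence $r^3\eta\le C\epsilon_N^{1/2}$, and Lemma 1(i) proves the result. ∎

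**Proof of Corollary 1.** Take $t=L^{-(C_0+2)/\gamma}$ in Theorem 1. The exceptional sets have probability at most $C_0L^{-2}$, which is summable over $k=2^j$. By the Borel–Cantelli lemma, almost every $x$ lies in only finitely many of them. For such $x$, the quantity $r$ in (A.8) is eventually at most $CL^C$, and Lemma 1(i) applies. ∎

**Proof of Corollary 2.** A sample with replacement can be generated from a uniform subset of size $k$. Independently draw the pattern of ties among $k$ draws from $\{1,\dots,N\}$. If this pattern has $k'$ blocks, assign them to $k'$ randomly chosen members of the subset. Treating these choices as part of the seed gives a symmetric kernel of order $k$.

Let $\mathcal E$ be the event that observation $1$ is used. Then $\mathrm P(\mathcal E)=\mathrm Ek'/k\ge1-(k-1)/(2N)\ge1/2$. Given $\mathcal E$ and the set of used indices, $T$ is a midpoint tree on $k'\le k$ independent observations, with a symmetric rule and $\ell=1$. The bounds of Lemmas 2 and 3 for $k'$ imply those for $k$.

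The proof of Theorem 1 therefore applies under the conditional law given $\mathcal E$. It controls $\tilde\zeta=\mathrm{Var}[\mathrm E\{T(x)\mid Z_1,\mathcal E\}]$. Off $\mathcal E$, the tree does not depend on $Z_1$, so $\zeta_{1,k}=\mathrm P(\mathcal E)^2\tilde\zeta\ge\tilde\zeta/4$. Thus Theorem 1 holds for this kernel. The fourth moment bound also holds, and the proof of Theorem 2 is unchanged. ∎

**Proof of Theorem 3.** Both constructions use a random switch. Let $\xi_i$ be a function of $Z_i$ that equals $\pm1$ with equal probabilities, and put

$$\phi=\frac12\Big\{1+\cos\Big(k^{-1/2}\sum_{i=1}^k\xi_i\Big)\Big\}.$$

The seed generates $\chi\in\{0,1\}$, equal to $1$ with conditional probability $\phi$. Suppose that, for constants $c$ and $\Delta$,

$$\mathrm E\{\mathrm E_\omega T(x)-c-\Delta\phi\}^2=o(\rho),\qquad\rho=k/N. \tag{A.9}$$

We claim that $\rho^{-1}\{\hat\theta_{k,m}(x)-\theta_k(x)\}$ then converges in law to $\Delta W$.

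The first Hoeffding projection of $\phi$ vanishes, since $\phi$ is even in the $\xi_i$. Its second projection is $-\frac12\sin^2(k^{-1/2})\cos^{k-2}(k^{-1/2})\,\xi_1\xi_2$. The corresponding term of the complete $U$-statistic is

$$H_2=-\{1+o(1)\}\frac{e^{-1/2}\rho^2}{2k}\sum_{i<j\le N}\xi_i\xi_j.$$

By the ordinary central limit theorem, $H_2/\rho\to W$ in law. By (A.2), the higher terms have total variance at most $\rho^3$, and the remainder in (A.9) contributes variance $o(\rho^2)$. The Monte Carlo variance is $O(1/m)=o(\rho^2)$. This proves the claim, so it remains to construct rules satisfying (A.9).

(i) Let $Y$ be a fair Bernoulli variable independent of $X$, and let $\xi=2Y-1$. Only the first two coordinates are used. Put $w=k^{-1/4}$ and $S=[x_1,x_1+w]\times[x_2,x_2+w]$.

Let $i_1$ be the observation with the largest first coordinate below $x_1$, and cut the root just below it. In the upper child, let $i_2$ be the observation with the largest second coordinate below $x_2$, and cut just below it. The cell of $x$ now contains the observations in the upper quadrant at $(x_1,x_2)$, the observation $i_2$, and possibly $i_1$.

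Except with probability $O(w)$, these cuts exist, $X_{i_12}\notin[x_2,x_2+w]$ and $X_{i_21}>x_1+w$. For the last inequality, note that, given all first coordinates, $i_2$ is uniform among the members of the upper child. On this event, no point of $S$ dominates $i_1$ or $i_2$ within the cell.

Choose a coordinatewise minimal observation in $S$ whose response equals $\chi$. Cut just above it in each of the two coordinates, whenever a larger value is present. It is then alone in the cell of $x$, so $T(x)=\chi$. Complete the tree by any fixed rule, and use that rule throughout if the construction fails.

Among $n$ uniform points in a square, the number of minimal points is a sum of independent Bernoulli$(1/j)$ variables, $j\le n$. Their responses all agree with probability $2\prod_{j\le n}\{1-1/(2j)\}\le2n^{-1/2}$. The square $S$ holds at least $\sqrt k/2$ points except with probability $O(k^{-1/2})$. Hence $\mathrm P\{T(x)\ne\chi\}=O(k^{-1/4})=o(\rho)$. This gives (A.9) with $c=0$ and $\Delta=1$.

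(ii) Let $Y_i=X_{i1}+\xi_i$, with $\xi_i$ independent of $X_i$. Put $n=\lfloor\log_2(k/\log^2k)\rfloor$ and $q=\lceil p\log_2\log k\rceil$. Use the coordinate set $\mathcal D=\{1,\dots,p\}$ if $\chi=1$, and $\mathcal D=\{2,\dots,p\}$ if $\chi=0$.

Draw $l_j$, for $j\in\mathcal D\setminus\{p\}$, independently and uniformly from the positive multiples of $q$ up to $n/p$. Choose $l_p$ so that $\sum_{j\in\mathcal D}l_j=n$. Consider the grid with mesh $2^{-l_j}$ in each coordinate $j\in\mathcal D$. One of its cells is empty with probability at most $ke^{-\log^2k}$, and in that case we cut only in coordinate $p$. Otherwise, cut between the observations on the two sides of each grid hyperplane, one coordinate after another, and finish with cuts in coordinate $p$.

Let $i(\mathbf l)$ be the observation in the leaf of $x$. If no grid cell is empty, each grid cut is within one mesh width of its hyperplane. Thus $|X_{i(\mathbf l)j}-x_j|\le2^{1-l_j}$ for $j\in\mathcal D$. Distinct vectors $\mathbf l$ and $\mathbf l'$ satisfy $\sum_j\max(l_j,l_j')\ge n+q$. Therefore

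$$\mathrm P\{i(\mathbf l)=i(\mathbf l')\}\le4^pk\,2^{-n-q}+2ke^{-\log^2k}=O(\log^{2-p}k).$$

For either $\mathcal D$, the number of vectors $\mathbf l$ is at least of order $(\log k/\log\log k)^{p-2}$. Two independent draws of $\mathbf l$ thus select the same observation with probability

$$\pi_k=O\{(\log\log k/\log k)^{p-2}\}=o(\rho).$$

Let $\bar T_\chi$ be the average of $Y_{i(\mathbf l)}$ over $\mathbf l$ for the given value of $\chi$. When $\chi=0$, the responses are independent of the coordinates used, so $\mathrm E(\bar T_0-1/2)^2=O(\pi_k)$. When $\chi=1$, the $\xi_i$ are independent of the partitions and $l_1\ge q$, so $\mathrm E(\bar T_1-x_1)^2=O(\pi_k+4^{-q})$. Since $\mathrm E_\omega T(x)=\phi\bar T_1+(1-\phi)\bar T_0$, we obtain (A.9) with $c=1/2$ and $\Delta=x_1-1/2$. ∎

**Proof of Theorem 4.** For (i), use the sets from the proof of Theorem 2. On these sets $r^3\eta\to0$ uniformly, so Lemma 1(ii) gives the consistency of $\widehat\Omega$. The coverage statement follows from Theorem 2 and the inequality $\sigma_N^2\le(k/N+1/m)\zeta_{k,k}$.

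For (ii), use $t=(k/N+\sqrt N/m)^{1/6}$ instead. By Theorem 1, the sets $\{x:k\zeta_{1,k}(x)>t\}$ have probability tending to one. By (A.8), $r^3(k/N+\sqrt N/m)\to0$ uniformly on them. All three parts of Lemma 1 therefore apply along every sequence of points in these sets. They give $\hat\sigma_N^2/\sigma_N^2\to1$ in probability, and Slutsky's theorem completes the proof. ∎

## References

Breiman, L. (2001). Random forests. *Machine Learning*, 45, 5–32.

Bühlmann, P. and Yu, B. (2002). Analyzing bagging. *Annals of Statistics*, 30, 927–961.

Chetverikov, D., Shaikh, A. and Wilhelm, D. (2026). Inconsistency of deep random forests. arXiv:2612.06569.

Efron, B. (2014). Estimation and accuracy after model selection. *Journal of the American Statistical Association*, 109, 991–1007.

Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. *Annals of Mathematical Statistics*, 19, 293–325.

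Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association*, 58, 13–30.

Juergens, J. R. (2025). Jackknife variance estimation for Hájek-dominated generalized U-statistics. arXiv:2509.12356.

Lin, Y. and Jeon, Y. (2006). Random forests and adaptive nearest neighbors. *Journal of the American Statistical Association*, 101, 578–590.

Littlestone, N. and Warmuth, M. K. (1986). Relating data compression and learnability. Technical report, University of California, Santa Cruz.

Mentch, L. and Hooker, G. (2016). Quantifying uncertainty in random forests via confidence intervals and hypothesis tests. *Journal of Machine Learning Research*, 17(26), 1–41.

Peng, W., Coleman, T. and Mentch, L. (2022). Rates of convergence for random forests via generalized U-statistics. *Electronic Journal of Statistics*, 16, 232–292.

Peng, W., Mentch, L. and Stefanski, L. (2021). Bias, consistency, and alternative perspectives of the infinitesimal jackknife. arXiv:2106.05918.

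Shi, Z., Bhattacharjee, C., Balasubramanian, K. and Polonik, W. (2024). Multivariate Gaussian approximation for random forest via region-based stabilization. arXiv:2403.09960.

Smolyak, S. A. (1963). Quadrature and interpolation formulas for tensor products of certain classes of functions. *Doklady Akademii Nauk SSSR*, 148, 1042–1045.

Wager, S. and Athey, S. (2018). Estimation and inference of heterogeneous treatment effects using random forests. *Journal of the American Statistical Association*, 113, 1228–1242.

Wager, S., Hastie, T. and Efron, B. (2014). Confidence intervals for random forests: the jackknife and the infinitesimal jackknife. *Journal of Machine Learning Research*, 15, 1625–1651.

Zou, T., Li, X., Liang, X. and Wang, H. (2021). On the subbagging estimation for massive data. arXiv preprint.
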